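\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumerate}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\def\wt{\mathrm{wt}}
\def\type{\mathrm{type}}
\def\LZ{\mathrm{LZ}}
\def\ST{\mathfrak{T}}
\def\EH{\mathfrak{E}}
\def\bs{\mathbf{s}}
\def\bt{\mathbf{t}}
\def\bl{{\bullet}}
\def\wh{{\circ}}
\def\li{{\diamond}}

\begin{document}

\title[An involution on staircase tableaux]{A particle-hole involution on staircase tableaux and its applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Staircase tableaux describe the stationary distribution of the asymmetric exclusion process with open boundaries, as well as the moments of the Askey--Wilson polynomials. The process has evident left-right and particle-hole symmetries, but the weights of the tableaux hide them, and Corteel and Williams asked for involutions that explain them. We solve this problem with all parameters general. We first construct a reflection-like involution on a family of weighted histories, and then carry it to tableaux by an insertion algorithm of Laborde-Zubieta. The resulting map extends the involution known for $\gamma=\delta=0$. We also enumerate its fixed points by weight, derive the Matrix Ansatz for staircase tableaux combinatorially, and extend the involution to the rhombic staircase tableaux of the two-species process.
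\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{sec:intro}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The asymmetric simple exclusion process (ASEP) with open boundaries is a meeting point of statistical mechanics, orthogonal polynomials and enumeration. Its stationary distribution depends on four boundary rates $\alpha,\beta,\gamma,\delta$ and two hopping rates $q,u$. Starting from the Matrix Ansatz of Derrida--Evans--Hakim--Pasquier \cite{DEHP}, Corteel and Williams \cite{CW11} expressed this distribution, and with it the Askey--Wilson moments, in terms of {\em staircase tableaux}. See \cite{ABD,CMW,CSSW,LZ} for some of the later work on these objects.

More precisely, let $\ST_n$ be the set of staircase tableaux of size $n$; the definitions are recalled in Section~\ref{sec:pre}. The stationary probability of a state $w\in\{\bl,\wh\}^n$ is proportional to
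\begin{equation}\label{eq:Z}
Z_w:=\sum_{T\in\ST_n,\ \type(T)=w}\wt(T).
\end{equation}
Write $\bar w$ for the word $w$ with its two colors exchanged, and $w^*$ for $\bar w$ read backwards. For a polynomial $f$ in the six rates, put
\[
\bar f:=f|_{\alpha\leftrightarrow\gamma,\ \beta\leftrightarrow\delta,\ q\leftrightarrow u},
\qquad
f^*:=f|_{\alpha\leftrightarrow\beta,\ \gamma\leftrightarrow\delta}.
\]
The ASEP is unchanged when the bar is applied to both states and rates (the {\em arrow-reversal} symmetry), when the star is applied (the {\em particle-hole} symmetry), and when both are applied (the {\em left-right} symmetry).

Corteel and Williams \cite[Problem~8.1]{CW11} asked for an involution on staircase tableaux that proves each symmetry. For arrow reversal they observed that the map $\iota$, which exchanges the letters $\alpha\leftrightarrow\gamma$ and $\beta\leftrightarrow\delta$, suffices. To our knowledge the other two cases have remained open. The obvious candidate for the particle-hole symmetry is $T\mapsto T^\dagger$, which transposes $T$ and exchanges $\alpha\leftrightarrow\beta$ and $\gamma\leftrightarrow\delta$, but it changes the exponents of $q$ and $u$. Our main result settles the problem.

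\begin{theorem}\label{thm:main}
For every $n\ge1$ there is an explicit involution $\Xi:\ST_n\to\ST_n$ with the following properties.
\begin{enumerate}
\item $\type(\Xi(T))=\type(T)^*$ and $\wt(\Xi(T))=\wt(T)^*$.
\item $\Xi$ commutes with $\iota$. Hence $\iota\circ\Xi$ is an involution that reverses the type and acts on the weight by $\alpha\leftrightarrow\delta$, $\beta\leftrightarrow\gamma$, $q\leftrightarrow u$.
\item If $T$ contains only the letters $\alpha,\beta$, or only $\gamma,\delta$, then $\Xi(T)=T^\dagger$.
\end{enumerate}
\end{theorem}

Thus the whole symmetry group $\mathbb{Z}_2\times\mathbb{Z}_2$ acts on $\ST_n$. The construction involves no signs or cancellation. It consists of $n$ row deletions, $\binom n2$ local moves, one reflection and $n$ row insertions. Involutions were previously known in the following special cases.
\begin{itemize}
\item When $q=u$, the map $T\mapsto T^\dagger$ works; see \cite[Sect.~8.1]{CW11} and \cite[Sect.~4]{LZ}.
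\item When $\gamma=\delta=0$, Corteel and Williams \cite[Sect.~7]{CW07} gave an involution on permutations and permutation tableaux, found independently by Duchon. Nadeau \cite[Sect.~2]{Nad} identified it with the transposition of alternative tableaux.
\end{itemize}

Our strategy comes from the work of Chen and Fu \cite{CF}. They reflect a restricted Laguerre history, repair the result by local corrections on the two sides of a critical step, and conjugate this involution by known bijections. We do the same with histories that carry all six rates, and our corrections take place on the two sides of a center that slides across the lattice. The bijection by which we conjugate is the insertion algorithm of Laborde-Zubieta \cite{LZ}. The way the local corrections are multiplied together imitates the description of Sch\"utzenberger's evacuation by Bender--Knuth moves \cite{BK,Sta}. The new ingredients are histories in which the sites are removed in any order, and the local move that changes this order.

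Section~\ref{sec:pre} recalls staircase tableaux and introduces the histories. The involution on histories is constructed in Section~\ref{sec:inv}. In Section~\ref{sec:app} we deduce Theorem~\ref{thm:main}, enumerate the fixed points of $\Xi$, and derive the Matrix Ansatz. The extension to two species is stated there as Theorem~\ref{thm:rhombic} and proved in Appendix~\ref{sec:appendix}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Background and Preliminaries}\label{sec:pre}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A state of the ASEP colors each site of $[n]:=\{1,\ldots,n\}$ black ($\bl$) or white ($\wh$). A factor $\bl\wh$ becomes $\wh\bl$ at rate $u$, and the reverse change has rate $q$. The first site turns black at rate $\alpha$ and white at rate $\gamma$. The last site turns white at rate $\beta$ and black at rate $\delta$. Accordingly, we call the letters $\alpha,\delta$ black and the letters $\beta,\gamma$ white.

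The staircase of size $n$ consists of the boxes $(i,j)$ with $1\le i\le j\le n$. Rows $i$ are numbered from top to bottom, and columns $j$ from {\em right to left}.

\begin{Def}[\cite{CW11}]\label{def:ST}
A {\em staircase tableau} $T$ is a filling of some boxes of the staircase with letters $\alpha,\beta,\gamma,\delta$, such that
\begin{enumerate}
\item every diagonal box $(j,j)$ contains a letter, denoted by $d_j$;
\item in each row, the boxes to the left of a $\beta$ or $\delta$ are empty;
\item in each column, the boxes above an $\alpha$ or $\gamma$ are empty.
\end{enumerate}
Its {\em type} is the word formed by the colors of $d_1,\ldots,d_n$. An empty box to the left of a $\beta$ (resp.~$\delta$) is called {\em dead} and has weight $u$ (resp.~$q$). Any other empty box is called {\em live}. It has weight $u$ if the nearest letter below it is black, and $q$ if that letter is white. Finally, $\wt(T)$ is the product of all the letters and the weights of all the empty boxes.
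\end{Def}

Two tableaux are shown in Fig.~\ref{fig:ex}. In our coordinates, $T^\dagger$ has the letter $x^*$ in the box $(n+1-j,n+1-i)$ whenever $T$ has the letter $x$ in $(i,j)$.

\begin{figure}[htb]
\[
T=\begin{array}{|c|c|c|c|}
\hline \boldsymbol\delta & q & q & \boldsymbol\alpha\\
\hline u & u & \boldsymbol\beta\\
\cline{1-3} \boldsymbol\beta & \boldsymbol\gamma\\
\cline{1-2} \boldsymbol\delta\\
\cline{1-1}
\end{array}
\qquad\qquad
\Xi(T)=\begin{array}{|c|c|c|c|}
\hline \boldsymbol\gamma & \boldsymbol\alpha & u & \boldsymbol\gamma\\
\hline q & u & \boldsymbol\alpha\\
\cline{1-3} q & \boldsymbol\delta\\
\cline{1-2} \boldsymbol\beta\\
\cline{1-1}
\end{array}
\]
\caption{Tableaux of types $\bl\wh\wh\bl$ and $\wh\bl\bl\wh$, with the weights of the empty boxes written in.}\label{fig:ex}
\end{figure}

We now turn to histories. Set
\[
r(\bl)=\alpha,\quad r(\wh)=\gamma,\qquad \ell(\bl)=\delta,\quad \ell(\wh)=\beta,\qquad e(\bl)=u,\quad e(\wh)=q.
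\]
A {\em word} on a set of sites $S\subseteq[n]$ is a coloring $w=(w_k)_{k\in S}$. For $k\in S$, let $k^-$ (resp.~$k^+$) be the number of sites of $S$ smaller (resp.~larger) than $k$, and put
\begin{equation}\label{eq:RL}
R_k:=r(w_k)\,e(w_k)^{k^-},\qquad L_k:=\ell(w_k)\,e(\bar w_k)^{k^+},\qquad R_0=L_{n+1}:=1.
\end{equation}
In a word, smaller sites are written on the left.

\begin{Def}\label{def:step}
A {\em step} on $w$ consists of a {\em pivot} $p\in S$ and a {\em move} $\bt$. The move consists of a {\em target} $t\in(S\setminus\{p\})\cup\{0,n+1\}$ together with, when $t\in S$, a color $c$. We denote the step by $p\to\bt$, or explicitly by $p\to t^c$, $p\to0$, $p\to n+1$. It deletes the site $p$ and, when $t\in S$, gives $t$ the color $c$. Its weight is computed in $w$, before these changes, as
\begin{equation}\label{eq:step}
\wt(p\to\bt):=\begin{cases}
R_pL_t\prod_{p<k<t}e(w_k), & \text{if } t>p,\\[3pt]
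R_tL_p\prod_{t<k<p}e(\bar w_k), & \text{if } t<p,
\end{cases}
\end{equation}
where $k$ runs over sites of $S$.
\end{Def}

\begin{Def}\label{def:EH}
An {\em elimination history} $H$ of length $n$ is a word on $[n]$, called its {\em type}, followed by $n$ successive steps. Its weight is the product of the weights of its steps, and its {\em order} is the sequence of its pivots. We write $\EH_n$ for the set of histories of order $1,2,\ldots,n$.
\end{Def}

A pivot in a word with $k$ sites has $2k$ possible moves, so $|\EH_n|=4^nn!$.

\begin{example}\label{ex:H}
The history $H=(1\to4^\wh,\ 2\to0,\ 3\to4^\bl,\ 4\to0)$ of type $\bl\wh\wh\bl$ has weight $\alpha\delta q^2\cdot\beta u^2\cdot\gamma\beta\cdot\delta=\alpha\beta^2\gamma\delta^2q^2u^2$.
\end{example}

Two symmetries are visible on histories. The {\em complement} $\iota$ exchanges the two colors, both in the type and in the moves. The {\em mirror} $\mu$ does the same, and also replaces each site or target $k$ by $n+1-k$. Since $\ell(\bar c)=r(c)^*$, formulas \eqref{eq:RL} and \eqref{eq:step} give
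\begin{equation}\label{eq:sym}
\wt(\iota(H))=\overline{\wt(H)},\qquad \wt(\mu(H))=\wt(H)^*.
\end{equation}
The maps $\iota$ and $\mu$ are commuting involutions. However, $\mu$ does not preserve $\EH_n$, because it turns the order $1,\ldots,n$ into $n,\ldots,1$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{An involution on elimination histories}\label{sec:inv}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we correct the mirror so that it preserves the order.

\begin{theorem}\label{thm:zeta}
There is an explicit involution $\zeta:\EH_n\to\EH_n$ that commutes with $\iota$ and satisfies $\type(\zeta(H))=\type(H)^*$ and $\wt(\zeta(H))=\wt(H)^*$.
\end{theorem}

Let $w$ be a word on $S$, and let $i<j$ be sites with no site of $S$ between them. A {\em double step} on $\{i,j\}$ is a pair of successive steps $(p\to\bs,\ p'\to\bt)$ that starts from $w$ and has $\{p,p'\}=\{i,j\}$. The second target $t$ lies to the left or to the right of the pair $\{i,j\}$. So does the first target $s$, unless $s=p'$.

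\begin{Def}\label{def:toggle}
The {\em toggle} of the double step $(p\to\bs,\ p'\to\bt)$ is
\begin{enumerate}[(a)]
\item $(p'\to p^c,\ p\to\bt)$, if $\bs$ has target $p'$ and color $c$;
\item $(p'\to\bs,\ p\to\bt)$, if $s\ne p'$ and either $w_i=w_j$ or $s,t$ lie on the same side of $\{i,j\}$;
\item $(p'\to\bt,\ p\to\bs)$, if $s\neq p'$, $w_i\ne w_j$, and $s,t$ lie on opposite sides of $\{i,j\}$.
\end{enumerate}
\end{Def}

\begin{lemma}\label{lem:toggle}
Toggling is an involution on the double steps on $\{i,j\}$. It reverses the order of the pivots, preserves the weight and the resulting word, and commutes with $\iota$ and $\mu$.
\end{lemma}

\begin{proof}
Each of the three rules maps its own case to itself and is its own inverse. The rules do not distinguish left from right or black from white, so they commute with $\iota$ and $\mu$. The sequence of moves made on each side of $\{i,j\}$ is unchanged, and hence so is the resulting word. It remains to compare weights.

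Let $a=i^-$ and $b=j^+$, and put
\[
\hat r(c):=r(c)e(c)^a,\qquad \hat\ell(c):=\ell(c)e(\bar c)^b.
\]
For a move $\bt$ with $t\notin\{i,j\}$, made when the current word is $v$, put
\begin{equation}\label{eq:omega}
\omega(\bt):=\begin{cases}
L_t\prod_{j<k<t}e(v_k), & \text{if } t>j,\\[3pt]
R_t\prod_{t<k<i}e(\bar v_k), & \text{if } t<i.
\end{cases}
\end{equation}
This factor depends only on the part of $v$ lying on the same side of $\{i,j\}$ as $t$. We read off two facts from \eqref{eq:step}.
\begin{enumerate}[(i)]
\item The second step, whose pivot has current color $c$ say, has weight $\hat r(c)\omega(\bt)$ if it aims right and $\hat\ell(c)\omega(\bt)$ if it aims left.
\item If $s\ne p'$, the weight of the first step is given by the same rule, with an extra factor $e(w_j)$ if it aims right and $e(\bar w_i)$ if it aims left.
\end{enumerate}
The extra factor in (ii) does not depend on which site is the pivot. Indeed, for a step aiming right, $e(w_j)$ comes from the product in \eqref{eq:step} when $p=i$, and from $j^-=a+1$ when $p=j$. The other direction is symmetric.

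In case (a), the first step has weight $R_iL_j$ in both orders. The second pivot has color $c$ in both orders, so the second steps have equal weights by (i).

In cases (b) and (c), the two factors $\omega$ are preserved, because each side receives the same sequence of moves. If $w_i=w_j$, we are in case (b), where each of the two steps keeps its direction and the color of its pivot. So the other factors are preserved as well. If $w_i\ne w_j$, then $e(w_j)=e(\bar w_i)$, so the extra factor does not depend on the direction. In this situation each of the sites $i,j$ keeps its own direction, under (b) as well as (c). Hence the factors $\hat r$ and $\hat\ell$ are preserved too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zeta}]
For an integer $m$, let $O_m$ list the sites of $[n]$ by increasing distance from the {\em center} $m/2+1/4$. Let $\EH_n^{(m)}$ be the set of histories of order $O_m$. For $i<j$, the site $j$ precedes $i$ in $O_m$ if and only if $i+j\le m$. In particular $\EH_n^{(1)}=\EH_n$, and $O_m$ differs from $O_{m-1}$ exactly on the pairs $i<j$ with $i+j=m$.

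Take such a pair and put $d=(j-i)/2$. The distances of $i$ and $j$ from the center of $O_{m-1}$ are $d-1/4$ and $d+1/4$. The sites between them are at distance at most $d-3/4$, and the remaining sites are at distance at least $d+3/4$. So in a history of order $O_{m-1}$, the sites $i$ and $j$ are successive pivots, and all sites between them have already been deleted. In other words, the history contains a double step on $\{i,j\}$.

These pairs are disjoint, and a toggle changes neither the word before a double step nor the word after it. We may therefore toggle all the pairs with $i+j=m$ at once. By Lemma~\ref{lem:toggle}, this is a bijection
\[
\Theta_m:\EH_n^{(m-1)}\to\EH_n^{(m)}
\]
that preserves type and weight and commutes with $\iota$. Its inverse toggles the same pairs.

The mirror sends $\EH_n^{(m)}$ to $\EH_n^{(2n+1-m)}$, and it sends pairs with sum $m$ to pairs with sum $2n+2-m$. As it commutes with toggling, we have
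\begin{equation}\label{eq:muTheta}
\mu\circ\Theta_m=\Theta_{2n+2-m}^{-1}\circ\mu.
\end{equation}
We now slide the center from one end of the lattice to the other and then reflect:
\[
\zeta:=\mu\circ\Theta_{2n}\circ\cdots\circ\Theta_3\circ\Theta_2.
\]
This map sends $\EH_n$ to itself and commutes with $\iota$. By \eqref{eq:sym} it has the required effect on types and weights. Applying \eqref{eq:muTheta} for $m=2n,\ldots,n+2$ gives
\begin{equation}\label{eq:conj}
\zeta=G^{-1}\circ(\mu\circ\Theta_{n+1})\circ G,\qquad\text{where } G:=\Theta_n\circ\cdots\circ\Theta_2.
\end{equation}
The case $m=n+1$ of \eqref{eq:muTheta} says that $\mu\circ\Theta_{n+1}$ is an involution on $\EH_n^{(n)}$. Hence $\zeta$ is an involution.
\end{proof}

Table~\ref{tab:ex} carries out the construction for the history $H$ of Example~\ref{ex:H}. The maps $\Theta_2$ and $\Theta_8$ toggle nothing and are omitted. The image $\zeta(H)$ has type $\wh\bl\bl\wh$ and weight $\gamma qu^2\cdot\alpha\delta q\cdot\alpha\beta\cdot\gamma=\wt(H)^*$.

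\begin{table}[htb]
{\small
\begin{tabular}{clllll}
\toprule
map & pairs and rules & \multicolumn{4}{c}{resulting steps}\\
\midrule
 & & $1\to4^\wh$ & $2\to0$ & $3\to4^\bl$ & $4\to0$\\
$\Theta_3$ & $\{1,2\}$ (c) & $2\to0$ & $1\to4^\wh$ & $3\to4^\bl$ & $4\to0$\\
$\Theta_4$ & $\{1,3\}$ (b) & $2\to0$ & $3\to4^\wh$ & $1\to4^\bl$ & $4\to0$\\
$\Theta_5$ & $\{2,3\}$ (b), $\{1,4\}$ (a) & $3\to0$ & $2\to4^\wh$ & $4\to1^\bl$ & $1\to0$\\
$\Theta_6$ & $\{2,4\}$ (a) & $3\to0$ & $4\to2^\wh$ & $2\to1^\bl$ & $1\to0$\\
$\Theta_7$ & $\{3,4\}$ (b) & $4\to0$ & $3\to2^\wh$ & $2\to1^\bl$ & $1\to0$\\
$\mu$ & & $1\to5$ & $2\to3^\bl$ & $3\to4^\wh$ & $4\to5$\\
\bottomrule\\
\end{tabular}}
\caption{The computation of $\zeta(H)$}\label{tab:ex}
\end{table}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Application: symmetries of staircase tableaux}\label{sec:app}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We first rephrase Laborde-Zubieta's algorithm as a bijection $\Phi_{\LZ}:\ST_n\to\EH_n$. The involution of Theorem~\ref{thm:main} is then
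\begin{equation}\label{eq:Xi}
\Xi:=\Phi_{\LZ}^{-1}\circ\zeta\circ\Phi_{\LZ}.
\end{equation}
The first two subsections prove the theorem, and the last three give further consequences of the construction.

\subsection{Application with $\Phi_{\LZ}$}\label{subsec:LZ}

Let $T\in\ST_n$ have type $w$. Call row $i$ {\em open} if $d_i\in\{\alpha,\gamma\}$. Only open rows can contain off-diagonal letters. We extract from $T$ a step with pivot $1$ and a tableau $T'$ on the sites $2,\ldots,n$.

If row $1$ is not open, the step is $1\to0$, and $T'$ is $T$ without its first row.

Suppose that row $1$ is open. For $j\ge2$, let $o(j)$ be the largest index less than $j$ of an open row. Let $t$ be the smallest $j\geq 2$ such that the box $(o(j),j)$ contains a letter, and call this letter $x$. If there is no such $j$, put $t=n+1$. Let $1=i_1<\cdots<i_k$ be the open rows with index less than $t$, and put $i_{k+1}=t$. By the choice of $t$,
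\begin{equation}\label{eq:min}
\begin{array}{l}
\text{the off-diagonal letters of row $i_h$ lie in columns $>i_{h+1}$ for $h<k$,}\\
\text{and those of row $i_k$ lie in columns $\ge t$.}
\end{array}
\end{equation}
If $t\le n$, then $d_t\in\{\beta,\delta\}$, since $x$ lies above it. In this case we erase $d_t$, which leaves row $t$ empty. Now, simultaneously for $h=1,\ldots,k$, move the off-diagonal letters of row $i_h$ vertically to row $i_{h+1}$. (If $t=n+1$, row $i_k$ has none.) Removing the first row gives $T'$. The step is $1\to t^c$, where $c$ is the color of $x$, or $1\to n+1$ if $t=n+1$.

Repeating this procedure on $T'$, and so on, we obtain a history $\Phi_{\LZ}(T)$ of type $w$. The next result is a reformulation of \cite[Theorem~6 and Proposition~7]{LZ}. The proofs there are sketched, and we need the details later, so we supply them.

\begin{proposition}[Laborde-Zubieta]\label{prop:LZ}
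The map $\Phi_{\LZ}:\ST_n\to\EH_n$ is a bijection that preserves type and weight and commutes with $\iota$.
\end{proposition}

\begin{proof}
The procedure treats $\alpha,\gamma$ alike and $\beta,\delta$ alike, so it commutes with $\iota$. By induction, it suffices to show that tableaux $T$ of type $w$ correspond bijectively to pairs made of a step $1\to\bt$ on $w$ and a tableau $T'$ whose type is the resulting word, and that $\wt(T)=\wt(1\to\bt)\wt(T')$. This is clear when row $1$ is not open, since that row then has weight $L_1$ and imposes no condition on the others. So let row $1$ be open.

By \eqref{eq:min}, all moved letters stay off the diagonal, except that $x$ lands in $(t,t)$. The letters in each column keep their order. The letters coming from row $i_h$ keep their order, and for $h<k$ they land to the left of an $\alpha$ or $\gamma$. Hence $T'$ is a staircase tableau, and its type is the word produced by the step.

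Conversely, suppose that a step with target $t>1$ and a tableau $T'$ are given. Add a first row with $d_1=r(w_1)$, and let $1=i_1<\cdots<i_k$ be the open rows with index less than $t$. For $h<k$, move the off-diagonal letters of row $i_{h+1}$ up to row $i_h$. If $t\le n$, move all the letters of row $t$ up to row $i_k$, and write $\ell(w_t)$ in $(t,t)$. The result is a staircase tableau of type $w$. It satisfies \eqref{eq:min}, and its box $(i_k,t)$ is nonempty when $t\le n$. So the two procedures are mutually inverse.

To compare weights, charge each dead box to the $\beta$ or $\delta$ in its row. Such a letter in column $j$ then accounts for $\beta u^{n-j}$ or $\delta q^{n-j}$, which a vertical move does not change. The two lost letters $d_1$ and $d_t$ account for $R_1$ and $L_t$. The boxes $(o(j),j)$ with $1<j<t$ are live, and the nearest letter below $(o(j),j)$ is $d_j$. They contribute $\prod_{1<j<t}e(w_j)$. Every other live box of $T$ either lies below row $t$ and stays in place, or is a box $(i_h,j)$ with $j>i_{h+1}$ and moves to $(i_{h+1},j)$. We obtain each live box of $T'$ once in this way, with the same nearest letter below it. Therefore $\wt(T)/\wt(T')$ is the weight \eqref{eq:step}.
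\end{proof}

Parts (1) and (2) of Theorem~\ref{thm:main} follow from \eqref{eq:Xi}, Theorem~\ref{thm:zeta} and Proposition~\ref{prop:LZ}.

\begin{example}
The map $\Phi_{\LZ}$ sends the two tableaux in Fig.~\ref{fig:ex} to the first and last rows of Table~\ref{tab:ex}. In both tableaux the empty boxes contribute $q^2u^2$, whereas in $T^\dagger$ they contribute $q^3u$.
\end{example}

\subsection{Comparison with transposition}\label{subsec:tr}

Call a tableau or a history {\em pure} if its weight involves neither $\gamma$ nor $\delta$. In a pure history, a black pivot aims right, at a white site or at $n+1$. A white pivot aims left, at a black site or at $0$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
Since $\iota$ commutes with $\Xi$ and with $T\mapsto T^\dagger$, it suffices to treat pure tableaux.

We attach labels to the sites of a pure history $H$. At the start, site $k$ has label $k$, and this label is permanently given the color $w_k$. Each step erases one label. The surviving black (resp.~white) labels are then assigned in increasing order to the black (resp.~white) sites. A step with target $n+1$ erases the largest black label, and a step with target $0$ erases the smallest white label. A step $p\to t^c$ determines a black label $a$ and a white label $b$ as follows:
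\begin{itemize}
\item if $t>p$, then $a$ labels the last black site before $t$, and $b$ labels $t$;
\item if $t<p$, then $a$ labels $t$, and $b$ labels the first white site after $t$.
\end{itemize}
If $c=\bl$, the step erases $b$ and records $(a,b,\alpha)$. If $c=\wh$, it erases $a$ and records $(a,b,\beta)$. Let $F(H)$ be the set of recorded triples. We make three observations.

First, for a pure tableau $T$, the set $F(\Phi_{\LZ}(T))$ lists the off-diagonal letters of $T$ with their positions. Indeed, these letters lie in rows of black sites and columns of white sites. In the passage from $T$ to $T'$, the letter $x$ in $(i_k,t)$, if it exists, is the one recorded. The erased label belongs to a row or column with no other off-diagonal letter. The contents of the remaining black rows and white columns keep their order. So every other off-diagonal letter keeps its two labels, and induction applies.

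Second, the rules are symmetric under the mirror. Hence $F(\mu(H))$ consists of the triples $(n+1-b,n+1-a,x^*)$ with $(a,b,x)\in F(H)$.

Third, toggling does not change $F$. In case (a), and in case (b) with $w_i=w_j$, the two versions of the first step erase and record the same data. They leave the same labeled word, up to renaming the site $i$ as $j$, so the second steps agree as well. Case (b) with $w_i\ne w_j$ does not occur in a pure history. In case (c), the step aiming right changes no label to the left of its pivot, and no white label to the left of its target. So it does not alter the labels used by the step aiming left. The same holds with the directions exchanged. Thus both steps erase and record the same data in either order.

It follows that $\Xi(T)$ and $T^\dagger$ have the same off-diagonal letters. They are pure and of the same type, so their diagonals agree too.
\end{proof}

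\begin{remark}
Pure tableaux are equivalent to alternative tableaux. By Nadeau's observation \cite[Sect.~2]{Nad}, the map $\Xi$ therefore extends the involution of \cite[Sect.~7]{CW07}.
\end{remark}

\subsection{The fixed points}\label{subsec:fix}

A fixed point of $\Xi$ has a type satisfying $w=w^*$. Hence $n=2k$ is even and $w=vv^*$ for some $v\in\{\bl,\wh\}^k$. Formula \eqref{eq:conj} lets us enumerate the fixed points, much as self-evacuating tableaux are counted by domino tableaux \cite{Sta}. Let $Y_v$ be the total weight of the tableaux of type $v$ that have a $\beta$ or $\delta$ in every row, and let $\varphi$ be the simultaneous substitution
\[
(\alpha,\beta,\gamma,\delta,q,u)\mapsto(\alpha\beta,\ u,\ \gamma\delta,\ q,\ q^2,\ u^2).
\]

\begin{theorem}\label{thm:fix}
For each $v\in\{\bl,\wh\}^k$, the involution $\Xi$ has $2^k(2k-1)!!$ fixed points of type $vv^*$. Their total weight is
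\[
\varphi(Y_v)\prod_{h=0}^{k-1}\bigl(\alpha\beta u^{2h}+\gamma\delta q^{2h}\bigr).
\]
\end{theorem}

\begin{proof}
By \eqref{eq:conj}, we must enumerate the histories $K\in\EH_n^{(n)}$ of type $vv^*$ with $\Theta_{n+1}(K)=\mu(K)$. A history in $\EH_n^{(n)}$ is a sequence of double steps on $\{i,j\}=\{i,n+1-i\}$, for $i=k,k-1,\ldots,1$. The condition says that the word $w$ preceding each double step is its own mirror image, and that the toggle of each double step equals its mirror image. In particular $w_i\ne w_j$.

Case (a) is impossible, since the toggle keeps the color of the first move and the mirror changes it. Case (b) is impossible, since the toggle keeps the side of the first target and the mirror changes it. In case (c), the condition is that the two moves are mirror images of each other, and then the next word is again its own mirror image.

So at each stage we choose a move $\bs$ to the left, in one of $2i-1$ ways, and we choose which of the two pivots makes it. This gives the stated number. Put $h=i-1$. By the proof of Lemma~\ref{lem:toggle}, the two choices of pivot together have weight
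\[
\bigl(\hat r(\bl)\hat\ell(\wh)+\hat r(\wh)\hat\ell(\bl)\bigr)\,e(\bar w_i)\,\omega(\bs)\,\omega(\bs)^*
=\bigl(\alpha\beta u^{2h}+\gamma\delta q^{2h}\bigr)\,\varphi\bigl(\ell(w_i)\,\omega(\bs)\bigr).
\]
Here we used that $\omega(\bs)$ involves neither $\beta$ nor $\delta$. Now $\ell(w_i)\omega(\bs)$ is the weight of the step $i\to\bs$ on the half-word $w_1\cdots w_i$. These steps form an arbitrary history of type $v$ and order $k,\ldots,1$ in which every step aims left.

In a history of this order, a step aiming left contributes exactly one letter $\beta$ or $\delta$, and a step aiming right contributes none. By the maps $\Theta_m$ and $\Phi_{\LZ}$, all histories of this type and order have total weight $Z_v$. So ours make up the part of $Z_v$ of total degree $k$ in $\beta,\delta$. That part is $Y_v$, because no row contains two such letters.
\end{proof}

\subsection{The Matrix Ansatz}\label{subsec:MA}

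The identities below are due to Corteel and Williams \cite[Sect.~6]{CW11}, who obtained two of them by a long algebraic argument. They imply that \eqref{eq:Z} gives the stationary distribution \cite[Theorem~5.2]{CW11}. Laborde-Zubieta \cite[Remark~3]{LZ} asked for a derivation from the insertion recurrences alone. The toggles provide one, since we have not used these identities so far.

\begin{corollary}\label{coro:MA}
Let $\lambda_n=\alpha\beta u^{n-1}-\gamma\delta q^{n-1}$ and $Z_\emptyset=1$. Whenever the words on the left have length $n$,
\begin{align*}
uZ_{X\bl\wh Y}-qZ_{X\wh\bl Y}&=\lambda_n(Z_{X\bl Y}+Z_{X\wh Y}),\\
\alpha Z_{\wh Y}-\gamma Z_{\bl Y}&=\lambda_nZ_Y,\\
\beta Z_{X\bl}-\delta Z_{X\wh}&=\lambda_nZ_X.
\end{align*}
\end{corollary}

\begin{proof}
The histories of type $w$ and order $O_m$ have total weight $Z_w$, for every $m$. The order $O_{2p}$ begins with $p$, and it becomes $O_{2p-1}$ when $p$ is deleted and the sites are renumbered. Hence for {\em every} site $p$ we have
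\[
Z_w=\sum_{\bt}\wt(p\to\bt)\,Z_{w'},
\]
where $w'$ is the word produced by the step.

For the first identity, take the displayed $\bl$ as the pivot in both words. A move whose target is not the displayed $\wh$ produces the same word in both cases. By fact (ii) in the proof of Lemma~\ref{lem:toggle}, its two weights are in the ratio $q:u$, so it cancels. The moves aimed at the displayed $\wh$ have weights $\alpha\beta u^{n-2}$ and $\gamma\delta q^{n-2}$ respectively, and they give the right side. For the second identity, take $p=1$. The steps aiming right cancel, and the steps $1\to0$ give $\lambda_nZ_Y$. The third identity follows in the same way with $p=n$.
\end{proof}

\subsection{Rhombic staircase tableaux}\label{subsec:RST}

The two-species ASEP also has {\em light} particles, which we denote by $\li$. We put $\bar\li=\li$ and call black and white sites {\em ordinary}. Corteel, Mandelshtam and Williams \cite{CMW} expressed its stationary distribution, and the homogeneous Koornwinder moments, by means of rhombic staircase tableaux. We restate their definition \cite[Sect.~3]{CMW} in coordinates.

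For $w\in\{\bl,\wh,\li\}^n$ there is a tile $(i,j)$ for each pair $i\le j$ such that $i$ or $j$ is ordinary. It is a {\em square} if both are ordinary, a {\em tall rhombus} if $j$ is light, and a {\em short rhombus} if $i$ is light. For ordinary $i$, row $i$ consists of the tiles $(i,i),(i,i+1),\ldots,(i,n)$, from right to left. For ordinary $j$, column $j$ consists, from bottom to top, of the squares $(i,j)$ by decreasing $i$, followed by the short rhombi $(i,j)$ by decreasing $i$.

A {\em rhombic staircase tableau} of type $w$ is a filling that satisfies conditions (2) and (3) of Definition~\ref{def:ST} and has a letter $d_j$ of color $w_j$ in each square $(j,j)$. Tall rhombi may contain only $\beta$ or $\delta$, and short rhombi only $\alpha$ or $\gamma$. Squares are weighted as before. A letter $\alpha$ or $\beta$ in a rhombus carries an extra factor $u$, and a letter $\gamma$ or $\delta$ in a rhombus carries an extra factor $q$. An empty rhombus has weight $u^2$ if it lies to the left of a $\beta$ in its row or above an $\alpha$ in its column. It has weight $q^2$ if it lies likewise to the left of a $\delta$ or above a $\gamma$, and weight $uq$ otherwise.

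\begin{theorem}\label{thm:rhombic}
The map $\Xi$ extends to an explicit involution on rhombic staircase tableaux that satisfies parts (1) and (2) of Theorem~\ref{thm:main}.
\end{theorem}

Light sites are never deleted, so they may separate the two pivots of a double step. This calls for a more elaborate toggle, which we give in the appendix.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix
\section{The proof of Theorem~\ref{thm:rhombic}}\label{sec:appendix}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We extend the definitions of Section~\ref{sec:pre}. Light sites count twice in $k^-$ and $k^+$, and $e(\li):=uq$. Pivots are ordinary sites, and a history ends when no ordinary site is left. A move with a light target $t$ still has a color $c$. It leaves $t$ light, and in \eqref{eq:step} we use
\[
R_t:=r(c)\,e(c)^{t^-+1},\qquad L_t:=\ell(c)\,e(\bar c)^{t^++1}.
\]
The relations \eqref{eq:sym} remain valid.

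\begin{lemma}\label{lem:LZ2}
Proposition~\ref{prop:LZ} extends to rhombic staircase tableaux and histories with increasing pivots.
\end{lemma}

An extension of the insertion algorithm to two species is announced in \cite{LZ}. We give the version that we need.

\begin{proof}
Let $p$ be the first ordinary site. Column $p$ consists of $d_p$ and one short rhombus $(t,p)$ for each light site $t<p$. We pass to $T'$ by removing row $p$ and column $p$, as follows.

Suppose that $d_p\in\{\beta,\delta\}$. Then row $p$ has no other letter, and column $p$ has at most one. The step is $p\to t^c$ if $(t,p)$ contains a letter of color $c$, and $p\to0$ if there is no such letter. The removed tiles have exactly the weight of this step, and they do not affect the other tiles.

Suppose that $d_p\in\{\alpha,\gamma\}$, so that column $p$ has weight $R_p$. Define $o(j)$, $t$, $x$ and $p=i_1<\cdots<i_k$ as in Section~\ref{subsec:LZ}, with $j$ running over all sites larger than $p$. If $t$ is ordinary or $t=n+1$, proceed as before. If $t$ is light, then $x\in\{\beta,\delta\}$ is the only off-diagonal letter in row $i_k$. Erase it, move the off-diagonal letters of row $i_h$ to row $i_{h+1}$ for $h<k$, and record the step $p\to t^c$, where $c$ is the color of $x$. The inverse moves these letters back and writes $\ell(c)$ in $(i_k,t)$.

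The weight computation in Proposition~\ref{prop:LZ} carries over, with three additions. For light $t$, the erased letter, its extra factor and the tiles to its left have weight $L_t$. An empty tall rhombus with no $\beta$ or $\delta$ to its right has weight $uq=e(\li)$, in whichever row it lies. Finally, the short rhombi of the remaining columns are unaffected, because the highest letter in the squares of each such column stays the same.
\end{proof}

\begin{lemma}\label{lem:toggle2}
Lemma~\ref{lem:toggle} extends to double steps on ordinary sites $i<j$ that are separated only by light sites.
\end{lemma}

\begin{proof}
All steps on a given word have the same degree, namely the number of its sites, with light sites counted twice. So all double steps on $\{i,j\}$ have the same degree, and we lose nothing by putting $u=q^{-1}$. Then $e(\li)=1$ and $e(c)=q^{\sigma(c)}$, where $\sigma(\bl)=-1$ and $\sigma(\wh)=1$.

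Let $g$ be the number of light sites between $i$ and $j$, and let
\[
I_g:=\{1-g,\,3-g,\ldots,\,g-1\},\qquad I_0:=\emptyset.
\]
Give these light sites the coordinates $y\in I_g$ from left to right, and give $i$ and $j$ the coordinates $-g$ and $g$. With $a=i^-$ and $b=j^+$, put
\[
\hat r(c):=r(c)q^{\sigma(c)(a+g)},\qquad \hat\ell(c):=\ell(c)q^{-\sigma(c)(b+g)}.
\]
Consider a site $k\in[i,j]$ with coordinate $y$, used with color $c$. If the contributions of $i$ and $j$ to $k^\pm$ are ignored, then
\[
R_k=\hat r(c)q^{\sigma(c)y},\qquad L_k=\hat\ell(c)q^{\sigma(c)y}.
\]

Call a target {\em inner} if it lies in $[i,j]$, and {\em outer} otherwise. An outer move contributes the factor $\omega$ of \eqref{eq:omega}. The presence of the second pivot gives the first step an extra factor. For an outer target, this is the factor in fact (ii) of the proof of Lemma~\ref{lem:toggle}. For a light inner target with color $c$, it is $q^{-\sigma(c)}$ if the pivot is $i$, and $q^{\sigma(c)}$ if the pivot is $j$. There is no extra factor if the target is the second pivot.

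Every double step uses each of $i,j$ once with its original color, which yields the common factor $q^{(\sigma(w_j)-\sigma(w_i))g}$. Our toggle will preserve the sequence of outer moves on each side, and hence the factors $\omega$ and the resulting word. We omit the common factor and the factors $\omega$ from now on. Write $\hat r_i=\hat r(w_i)$, $\hat r_j=\hat r(w_j)$, $\hat\ell_j=\hat\ell(w_j)$ and $\tau=\sigma(w_j)$.

We attach a number $z$ to each inner target of the first step. If the pivot is $i$, then $z=y-1$ for a light target with coordinate $y$, and $z=g$ for the target $j$. If the pivot is $j$, then $z=y+1$ for a light target, and $z=-g$ for the target $i$. In both cases $z$ runs once through $I_{g+1}$. There are three cases to consider.

\smallskip
I. {\em Both targets are outer.} Use rules (b) and (c) of Definition~\ref{def:toggle}. The proof of Lemma~\ref{lem:toggle} applies without change.

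\smallskip
II. {\em Both targets are inner.} The second target is then light, with coordinate $y'$ say. Let $c,c'$ be the colors of the two moves. The weight is
\[
\hat r_i\hat\ell_j\,\hat\ell(c)\hat r(c')\,q^{\sigma(c)z+\sigma(c')y'}
\quad\text{or}\quad
\hat r_i\hat\ell_j\,\hat r(c)\hat\ell(c')\,q^{\sigma(c)z+\sigma(c')y'},
\]
according as $i$ or $j$ is the first pivot. For a fixed order and fixed colors, the pair $(\sigma(c)z,\sigma(c')y')$ runs once through $I_{g+1}\times I_g$. The toggle reverses the order, exchanges $c$ and $c'$, and keeps this pair. It is a weight-preserving involution. Both $\mu$ and $\iota$ replace $c,c'$ by $\bar c,\bar c'$. The former keeps the pair and the latter negates it, so both commute with the toggle.

\smallskip
III. {\em Exactly one target is outer.} Suppose first that it lies on the right, and fix the outer move $\bt$. Let $c$ be the color of the inner move, and let $k$ run over the light inner sites. The double steps fall into the five families of Table~\ref{tab:light}. Within a family, each listed exponent of $q$ occurs exactly once.

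\begin{table}[htb]
{\small
\begin{tabular}{cllcc}
\toprule
family & first step & second step & letters & exponents of $q$\\
\midrule
$A(c)$ & $i\to k^c$ & $j\to\bt$ & $\hat r_i\,\hat r_j\,\hat\ell(c)$ & $I_g-\sigma(c)$\\[2pt]
$B(c)$ & $i\to\bt$ & $j\to k^c$ & $\hat r_i\,\hat\ell_j\,\hat r(c)$ & $I_g+\tau$\\[2pt]
$C(c)$ & $i\to j^c$ & $j\to\bt$ & $\hat r_i\,\hat\ell_j\,\hat r(c)$ & $\{\sigma(c)g\}$\\
\midrule
$D(c)$ & $j\to k^c$ or $j\to i^c$ & $i\to\bt$ & $\hat r_i\,\hat\ell_j\,\hat r(c)$ & $I_{g+1}$\\[2pt]
$E(c)$ & $j\to\bt$ & $i\to k^c$ & $\hat r_i\,\hat r_j\,\hat\ell(c)$ & $I_g+\tau$\\
\bottomrule\\
\end{tabular}}
\caption{Double steps whose only outer target lies on the right}\label{tab:light}
\end{table}

Note that $I_{g+1}=(I_g-\tau)\sqcup\{\tau g\}=(I_g+\tau)\sqcup\{-\tau g\}$. Hence each of the following four pairs of sets admits a unique weight-preserving bijection:
\begin{align*}
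A(w_j)\sqcup C(w_j)&\longleftrightarrow D(w_j), & B(w_j)&\longleftrightarrow E(w_j),\\
B(\bar w_j)\sqcup C(\bar w_j)&\longleftrightarrow D(\bar w_j), & A(\bar w_j)&\longleftrightarrow E(\bar w_j).
\end{align*}
These bijections and their inverses define the toggle. The complement $\iota$ respects this list, so by uniqueness it commutes with the toggle. When the outer target lies on the left, we define the toggle by conjugating this rule with $\mu$. It then commutes with $\mu$ by construction.

\smallskip
For $g=0$, case II is empty and case III is rule (a), so we recover Definition~\ref{def:toggle}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rhombic}]
Let $O_m$ now list only the ordinary sites of the type, by increasing distance from $m/2+1/4$. Two ordinary sites $i<j$ with $i+j=m$ are successive pivots in $O_{m-1}$, and only light sites remain between them when their turn comes. Lemma~\ref{lem:toggle2} therefore defines the maps $\Theta_m$, and \eqref{eq:muTheta} and \eqref{eq:conj} hold as before. This gives an involution $\zeta$ with the properties stated in Theorem~\ref{thm:zeta}. Conjugating it by the bijection of Lemma~\ref{lem:LZ2} completes the proof.
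\end{proof}

\end{document}
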